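\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newcommand{\mC}{\mathbb{C}}
\newcommand{\mP}{\mathbb{P}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\tSi}{\tilde{\Sigma}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ini}{in}

\begin{document}
\title{Enumeration of plane curves with one singular point:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kerner showed that the degree of the stratum of plane curves with one singular point of a given topological type can be computed from the normal form of the type. We give a short proof, based on a simpler procedure. In terms of Puiseux roots every type is described by linear conditions. One Gr\"obner basis then degenerates the stratum to a union of coordinate subspaces, and the degree is an explicit sum over them. There is no recursion over singularity types and no division into cases. We also correct the range of degrees $d$ stated by Kerner, and prove his conjecture that the answer is valid whenever the codimension of the type is less than $2d-1$.
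\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction, definitions and results}

\subsection{The setting}
Let $\mP^D$ be the space of complex plane curves of degree $d$. Fix a topological type $S$ of isolated singular points. It is given by a {\it normal form}, which for us is any polynomial with algebraic coefficients having type $S$ at the origin. The {\it stratum} $\Sigma\subset\mP^D$ is the closure of the set of curves whose only singular point has type $S$.

Let $\Fl$ be the variety of pairs (point $p$, line $l$ through $p$). The {\it lifted stratum} is
\[
\tSi=\overline{\{(p,l,f)\mid f\text{ has type $S$ at }p\}}\subset\Fl\times\mP^D .
\]
The hyperplane classes of the spaces of points, lines and curves are denoted by $X,L,F$.

\subsection{The goal, earlier work and the main result}\label{SecGoal}
We want to compute $\deg\Sigma$ and the class $[\tSi]$. The closest earlier results are the following.
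\begin{itemize}
\item In 2003 M.~Kazarian \cite{Kaz} expressed such degrees by universal polynomials. He computed them in low codimension, using the classification of singularities.
\item In 2003 H.~Russell \cite{Ru} wrote the degrees as Chern numbers of subvarieties of Hilbert schemes. She evaluated them in several cases, among them $A_1,\dots,A_7$.
\item In 2004 D.~Kerner \cite{Ker} gave an algorithm for an arbitrary type. He first enumerates the so-called linear types, by means of auxiliary tensors. Other types are reduced to these along a tree of degenerations. At each vertex of the tree one decomposes an ideal into primary components and solves an equation in cohomology. Newton-degenerate types are treated on typical examples.
\item J.~Li and Y.-J.~Tzeng \cite{LT} and J.~V.~Rennemo \cite{Re} proved the existence of universal polynomials for any collection of types.
\item S.~Basu and R.~Mukherjee \cite{BM} obtained the degrees up to codimension 7 by topological methods. In 2026 L.~Feh\'er and \'A.~Matszangosz \cite{FM} computed the classes for infinite families of types defined by multiple roots of the homogeneous parts of the equation.
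\end{itemize}
Kerner's algorithm is the only one we know in the literature that is designed for every type. We reprove his theorem with the following algorithm.

Choose linear coordinates in which $x=0$ is not tangent to the normal form. Let $m\ge2$ be its multiplicity and $y_1,\dots,y_m\in\mC\{x^{1/n}\}$ its Puiseux roots. The monodromy $\sigma:x^{1/n}\mapsto e^{2\pi\sqrt{-1}/n}x^{1/n}$ permutes them, $\sigma y_\al=y_{\sigma\al}$. Put
\[
o_{\al\be}=\ord(y_\al-y_\be),\qquad r_\al=\max_{\be\ne\al}o_{\al\be},\qquad
\rho_\al=r_\al+\sum_{\be\ne\al}o_{\al\be},\qquad \rho=\max_\al\rho_\al,\qquad k=\lceil\rho\rceil-1 .
\]
Only the numbers $o_{\al\be}$ and the permutation $\sigma$ are used. The Newton--Puiseux algorithm finds them in finitely many steps.

For $N\ge k$, let $J_N$ be the space of polynomials $\sum_{i+j\le N}a_{ij}x^iy^j$, and let $j^N$ be the truncation at degree $N$. Let $R_N$ be the {\it vector space} of $m$-tuples $z$ of polynomials in $x^{1/n}$, with exponents of $x$ in $[1,N]$, such that
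\begin{equation}\label{EqR}
\sigma z_\al=z_{\sigma\al},\qquad \ord(z_\al-z_\be)\ge o_{\al\be}\quad(\al\ne\be).
\end{equation}
For $(u,z)\in J_N\times R_N$ put
\[
\Phi(u,z)=u\cdot(y-z_1)\cdots(y-z_m).
\]
This expression is $\sigma$-invariant, so it is a polynomial in $x,y$.

\medskip\noindent{\bf The algorithm.}
\begin{enumerate}
\item Choose linear coordinates $t$ on $J_k\times R_k$ and expand $j^k\Phi=\sum\Phi_{ij}(t)x^iy^j$.
\item Compute a Gr\"obner basis of the ideal $(a_{ij}-\Phi_{ij}(t))_{i+j\le k}$ for a lexicographic order in which the $t$'s exceed the $a$'s. Keep those leading monomials which contain no $t$.
\item List the sets $A$ of pairs $(i,j)$, of the least possible size, such that every kept monomial contains some $a_{ij}$ with $(i,j)\in A$. For each $A$, set the other variables equal to 1 in the kept monomials. Let $m_A$ be the number of monomials in the variables of $A$ which are divisible by none of the results.
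\end{enumerate}
Write $e_r^A(\,\cdot\,)$ for the $r$-th elementary symmetric function of numbers indexed by $(i,j)\in A$, and put
\[
w_{ij}=F+(d-2i-j)X+(i-j)L,\qquad
P_S(d)=\sum_A m_A\Big(e_2^A(d-i-2j)-e_2^A(i-j)\Big).
\]

\begin{Theorem}\label{ThmMain}
Let $S$ be any type. Suppose that $\rho<d+1$, or that $\rho=d+1$ and some curve of degree $d$ has a point of type $S$. Then $\Sigma$ is irreducible of codimension $c=|A|-2$, and
\begin{equation}\label{EqMain}
[\tSi]=\sum_A m_A\prod_{(i,j)\in A}w_{ij},\qquad\qquad \deg\Sigma=P_S(d).
\end{equation}
\end{Theorem}

For the finitely many remaining $d$ the degree is computed by Proposition \ref{PropSmall}. So the enumeration is algorithmic for every pair $(S,d)$.

\subsection{The method and its sources}
The conditions (\ref{EqR}) are linear for every type, whether or not it is Newton-degenerate. Thus $\Phi$ parametrizes the germs of type $S$ by a vector space. We degenerate the image, in one step, to coordinate subspaces. These subspaces are not singularity strata, and they depend on the choice of a coordinate triangle. This does no harm, because the space of triangles has the same cohomology as $\Fl$. So there are no adjacent types to find, no residual pieces to remove, and no divisions in the cohomology ring.

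The separate ingredients are known. Spaces like $R_N$ describe the root valuation strata of Goresky, Kottwitz and MacPherson \cite{GKM}. The number $\rho$ and the idea of Lemma \ref{LemDet} are due to Kuo and Lu \cite{KL}. Reading a torus-equivariant class from an initial ideal is the standard calculus of multidegrees \cite[Chapter 8]{MS}, used for Thom polynomials in \cite{BS}. Elimination of parameters and the classes $w_{ij}$ occur in \cite{Ker}. The proofs below use no result of \cite{Ker}. We make no claim about running time.

\subsection{The range of universality}
By \cite{KL}, $\lfloor\rho\rfloor$ is the topological order of determinacy of $S$. The range stated in \cite{Ker} is ``order of determinacy $\le d+1$''. Theorem \ref{ThmMain} has the same range, with two provisos that matter only for the lowest $d$. The number $\rho$ is not rounded down, and in case of equality the type must occur in degree $d$. Neither proviso can be dropped.
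\begin{itemize}
\item For $E_7$ we have $\rho=9/2$ and $P_S(d)=252d^2-1464d+2079$, so $P_S(3)=-45$. Appendix \ref{SecCounter} gives a failure at $d=\lfloor\rho\rfloor-1$ with a non-empty stratum.
\item For $E_8$ we have $\rho=5$ and $P_S(d)=9(45d^2-288d+448)$, so $P_S(4)=144$. But no quartic has an $E_8$ point.
\end{itemize}
(Both polynomials are tabulated in \cite{Ker}.) A second range, $c<2d-1$, is conjectured in \cite{Ker}. We prove it in Theorem \ref{ThmConj}.

\subsection{Organization of the paper}
Section 2 recalls two textbook facts. Section 3 proves Theorem \ref{ThmMain}, and nothing after it is needed for that proof. Section 4 recovers Kerner's classes with a marked tangent, and his product formula for linear types. Section 5 treats small degrees. Examples are in the Appendix.

\section{Preliminaries}

\subsection{On the singularities}
Call a germ {\it prepared} if $x=0$ is not tangent to it. For any nonzero germ $f$, the germ $f(x+ty,y)$ is prepared for small $t\ne0$. A reduced prepared germ of multiplicity $m$ equals $u\prod_{\al=1}^m(y-y_\al)$, with $u(0)\ne0$ and with distinct Puiseux roots $y_\al$ of order $\ge1$. We use the classical description of topological types in the following form.

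\medskip\noindent{\bf (T)} {\it Two reduced prepared germs have the same topological type if and only if their roots can be numbered so that the numbers $o_{\al\be}$ and the permutations $\sigma$ coincide.}
\medskip

The usual form \cite[Chapters 4, 5]{Wall} says that the characteristic exponents of the branches and their pairwise contacts form a complete invariant. Here the contact of two branches is the largest $o_{\al\be}$ between their roots. These data are read from $(o,\sigma)$, the branches being the cycles of $\sigma$. To go back, choose one root on each branch in turn, as close as possible to the set of roots already chosen. By the ultrametric inequality any two chosen roots $\varphi,\psi$ realize the contact of their branches, and hence
\[
\ord(\varphi-\sigma^e\psi)=\min\big(\ord(\varphi-\psi),\ \ord(\psi-\sigma^e\psi)\big).
\]
The last order is the first characteristic exponent $\chi$ of $\psi$ with $e\chi\notin\mZ$. This recovers $(o,\sigma)$.

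Note also that $\rho\ge m\ge2$ and $o_{\al\be}\le\rho/2\le k$.

\subsection{On Gr\"obner bases}
Let $Z$ be the closure of the image of a polynomial map $t\mapsto(\Phi_{ij}(t))$, and let $I$ be its ideal.

\medskip\noindent{\bf (G)} {\it The monomials kept in Step 2 generate the initial ideal $\ini(I)$} \cite[Chapter 3, \S\S1, 3]{CLO}. {\it There is a one-parameter group of diagonal matrices such that the translates of $Z$ by it extend to a flat family over $\mC$, whose special fibre $Z^0$ is the scheme defined by $\ini(I)$} \cite[15.16, 15.17]{Ei}.
\medskip

The scheme $Z^0$ has pure dimension $\dim Z$ and is defined by monomials. Step 3 lists its components and its lengths along them. So its cycle is
\begin{equation}\label{EqCycle}
[Z^0]=\sum_A m_A\,[\,a_{ij}=0\text{ for }(i,j)\in A\,].
\end{equation}

\section{Enumeration of the strata}

\subsection{The stratum in the space of jets}
For $N\ge k$ let $Z_N\subset J_N$ be the Zariski closure of the set of $N$-jets of germs of type $S$. Call $(u,z)$ {\it exact} if $u(0)\ne0$ and all the inequalities in (\ref{EqR}) are equalities. This is a Zariski open condition.

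\begin{Lemma}\label{LemParam}
$Z_N$ is the closure of the image of $j^N\Phi:J_N\times R_N\to J_N$. In particular it is irreducible.
\end{Lemma}
\begin{proof}
Let $f$ be a prepared germ of type $S$. Number its roots as in (T), and discard the terms of degree $>N$ in its unit and its roots. Since $o_{\al\be}\le N$, we get an exact pair with $j^N\Phi(u,z)=j^Nf$. Every germ of type $S$ is a limit of prepared ones, so $Z_N$ lies in the closure of the image. Conversely, exact pairs exist and hence are dense. For them $\Phi(u,z)$ has type $S$ by (T).
\end{proof}

\begin{Lemma}\label{LemDet}
Let $f$ have type $S$ and let $\ord h\ge\rho$. If the terms of $h$ of degree exactly $\rho$ are absent or sufficiently small, then $f+h$ has type $S$. For $f=\Phi(u,z)$ the required smallness is locally uniform in the exact pair $(u,z)$.
\end{Lemma}
\begin{proof}
We may assume that $f=u\prod(y-y_\be)$ is prepared. Let $c_{\al\be}\ne0$ be the leading coefficient of $y_\al-y_\be$. Substitute $y=y_\al+x^{r_\al}v$, which is divisible by $x$. Then $x^{-\rho_\al}(f+h)$ is holomorphic in $(x^{1/n},v)$, and at $x=0$ it equals
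\[
u(0)\,v\prod_{\be\ne\al}(c_{\al\be}+\epsilon_{\al\be}v)+Q_\al(v),\qquad\epsilon_{\al\be}\in\{0,1\}.
\]
The polynomial $Q_\al$ depends linearly on the terms of $h$ of degree $\rho$, and it vanishes if $\rho_\al<\rho$. The first summand has a simple root at $0$. So for small $Q_\al$ the sum has exactly one root near $0$, and this root is simple. The implicit function theorem extends it to a solution $v_\al(x^{1/n})$.

Thus $y'_\al=y_\al+x^{r_\al}v_\al$ is a root of $f+h$, and $\sigma y'_\al=y'_{\sigma\al}$ by uniqueness. Since $r_\al,r_\be\ge o_{\al\be}$ and the numbers $v_\al(0)$ are small, $\ord(y'_\al-y'_\be)=o_{\al\be}$. Since $\rho\ge m$, the germ $f+h$ is still prepared of multiplicity $m$, so these are all its roots. Now apply (T). Uniformity holds because $u(0)$, $c_{\al\be}$ and $Q_\al$ are continuous in $(u,z)$.
\end{proof}

\begin{Lemma}\label{LemCyl}
$Z_N$ is the preimage of $Z_k$ under $j^k:J_N\to J_k$.
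\end{Lemma}
\begin{proof}
Let $f$ have type $S$ and let $h\in\ker j^k$, so that $\ord h\ge\rho$. By Lemma \ref{LemDet}, $j^Nf+th\in Z_N$ for small $t$, hence for all $t$. So $Z_N$ is invariant under translations by $\ker j^k$. Its image in $J_k$ is therefore closed, and equals $Z_k$.
\end{proof}

\subsection{The general curve of the stratum}
We regard the nonzero elements of $J_d$ as projective curves of degree $d$.

\begin{Lemma}\label{LemGen}
Let $d$ be as in Theorem \ref{ThmMain}.

{\rm(a)} The polynomials which have type $S$ at the origin are dense in $Z_d$.

{\rm(b)} The origin is the only singular point of a general curve $f\in Z_d$.
\end{Lemma}
\begin{proof}
(a) The difference $j^d\Phi-\Phi$ has order $\ge d+1$. If $d+1>\rho$, then $j^d\Phi$ has type $S$ for every exact pair, by Lemma \ref{LemDet}. If $d+1=\rho$, take a prepared $f\in J_d$ of type $S$ and an exact pair in $J_{d+1}\times R_{d+1}$ with $j^{d+1}\Phi=f$. Near this pair the terms of $\Phi$ of degree $\rho$ are small, so $j^d\Phi$ has type $S$ there. In both cases $j^d\Phi$ has type $S$ on a Zariski dense set of parameters, and Lemma \ref{LemParam} gives the claim.

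(b) Suppose that a general $f\in Z_d$ has a second singular point $q$. By (a), $Z_d$ is invariant under projective transformations fixing the origin, so we may take $q\in\mC^2$. Near a general $f$ the point $q$ can be chosen holomorphically in $f$. Differentiating $f(q(f))=0$ shows that every $h\in T_fZ_d$ vanishes at $q$.

Take such an $f$ of type $S$, and linear coordinates with $q=(1,0)$. For $e\ge1$ the $d$-jets of $(1+tx^e)f$ and of $f(x,y+tx^e)$ lie in $Z_d$. Hence $j^d(x^eg)$ vanishes at $q$ for $g=f$ and for $g=f_y$. This also holds for $e=0$, because $q$ is singular. The value of $j^d(x^eg)$ at $q$ is the sum of the coefficients of $1,x,\dots,x^{d-e}$ in $g(x,0)$. So $f(x,0)=f_y(x,0)=0$, that is, $y^2$ divides $f$. This is impossible for an isolated singularity.
\end{proof}

\subsection{The degeneration: proof of Theorem \ref{ThmMain}}\label{SecProof}
{\bf Step 1. The classes of the coefficients.}
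Let $Y$ be the variety of non-collinear triples $(p_0,p_1,p_2)$ of points of $\mP^2$, with hyperplane classes $X_0,X_1,X_2$. The map $Y\to\Fl$ given by $(p_0,\overline{p_0p_1})$ is a fibration with fibre $\mC\times\mC^2$. It identifies the cohomology of $Y\times\mP^D$ with that of $\Fl\times\mP^D$, and we have $X=X_0$, $L=X_0+X_1$. Also $X_0+X_1+X_2=0$, because $\det(p_0,p_1,p_2)$ vanishes nowhere on $Y$.

For a ternary form $f$ of degree $d$, and vectors representing the three points, write
\[
f(p_0+xp_1+yp_2)=\sum a_{ij}x^iy^j .
\]
The coefficient $a_{ij}$ has multidegree $(d-i-j,i,j,1)$ in $(p_0,p_1,p_2,f)$. It is therefore a section of a line bundle $E_{ij}$ on $Y\times\mP^D$ with
\[
c_1(E_{ij})=(d-i-j)X+i(L-X)-jL+F=w_{ij}.
\]
Together these coefficients form a section $s$ of $E=\bigoplus_{i+j\le k}E_{ij}$.

\medskip\noindent{\bf Step 2. Passing to coordinate subspaces.}
The bundle $E$ has fibre $J_k$, and its transition functions have the form $a_{ij}\mapsto\lambda\mu^i\nu^ja_{ij}$. So a subscheme $W\subset J_k$ invariant under these rescalings defines a subscheme $W_E\subset E$ with fibre $W$. The variety $Z=Z_k$ is invariant, since rescaling $f,x,y$ preserves the type.

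By Lemma \ref{LemParam}, statement (G) applies to $Z$. Diagonal matrices commute, so the whole family in (G) is invariant. It therefore gives a rational equivalence between $Z_E$ and $Z^0_E$. By (\ref{EqCycle}),
\begin{equation}\label{EqPull}
s^*[Z_E]=s^*[Z^0_E]=\sum_A m_A\prod_{(i,j)\in A}w_{ij}.
\end{equation}

\noindent{\bf Step 3. The class of the lifted stratum.}
Locally over $Y$, the $a_{ij}$ with $i+j\le d$ are homogeneous coordinates on $\mP^D$. By Lemma \ref{LemCyl} the scheme $s^{-1}(Z_E)$ is thus a locally trivial fibration over $Y$ with fibre $\mP(Z_d)$. It is reduced and irreducible, of the same codimension $|A|$ as $Z_E$. So its class is $s^*[Z_E]$, see \cite[Proposition 7.1]{Ful}. By Lemma \ref{LemGen}(a) it is the preimage of $\tSi$. This proves the first formula in (\ref{EqMain}).

\medskip\noindent{\bf Step 4. The degree.}
By Lemma \ref{LemGen}, $\tSi$ maps onto $\Sigma$, and the general fibre is the pencil of lines through the singular point. Hence $\Sigma$ is irreducible of codimension $c=|A|-2$, and
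\[
\deg\Sigma=\int[\tSi]\,L\,F^{D-c}=\sum_A m_A\int_{\Fl}L\cdot e_2^A\big((d-2i-j)X+(i-j)L\big).
\]
On $\Fl$ we have $\int X^2L=\int XL^2=1$ and $L^3=0$. So $\int L\cdot G(X,L)=G(1,1)-G(0,1)$ for any quadratic form $G$. This gives $\deg\Sigma=P_S(d)$. \qed

\section{Marked tangents and linear strata}

\subsection{Marking a tangent line}
Suppose that $S$ is not an ordinary multiple point, so that $\rho>m$. Mark the branch of the root $y_1$. Let $\tSi'$ be the closure of the set of $(p,l,f)$ such that $f$ has type $S$ at $p$ and $l$ is tangent to a branch corresponding to the marked one. Define $Z'_N\subset J_N$ in the same way, with $l=\{y=0\}$.

\begin{Proposition}\label{PropMarked}
Let $d$ be as in Theorem \ref{ThmMain}. Run the algorithm with the subspace $R'_k=\{z\in R_k\mid\ord z_1>1\}$ in place of $R_k$. Then $[\tSi']=\sum m_A\prod_A w_{ij}$. If $S$ has only one tangent line, then for these $A$ and $m_A$
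\begin{equation}\label{EqMarked}
P_S(d)=\sum_A m_A\Big(e_3^A(d-i-2j)-e_3^A(d-2i-j)-e_3^A(i-j)\Big).
\end{equation}
\end{Proposition}
\begin{proof}
Lemmas \ref{LemParam}--\ref{LemGen}(a) and Steps 1--3 apply to $Z'_N$, for the following reasons. A linear change puts the marked tangent at $y=0$. The substitution $x\mapsto x+ty$ and the rescalings preserve this line. In Lemma \ref{LemDet} the root $y'_1$ keeps order $>1$, since either $r_1>1$, or $\rho_1=m<\rho$ and $v_1(0)=0$.

If there is only one tangent line, then $\tSi'\to\Sigma$ is birational. Formula (\ref{EqMarked}) follows, because $\int_\Fl G=G(1,1)-G(1,0)-G(0,1)$ for any cubic form $G(X,L)$.
\end{proof}

The multidegree in the sense of \cite{Ker} is the class in $\mP^2\times(\mP^2)^*\times\mP^D$. It equals $(X+L)[\tSi']$.

\subsection{Linear strata}
The type $S$ is {\it linear} if there is a Newton diagram $\Gamma$ with two properties. A general germ with diagram $\Gamma$ has type $S$, and every germ of type $S$ has no monomials below $\Gamma$ in suitable linear coordinates. In this case no Gr\"obner basis is needed.

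\begin{Proposition}
Let $S$ be linear and $\rho<d+1$. Then $\Sigma$ has a smooth, generically finite lifting. It is cut out by successive transversal conditions, and its class is a product of divisor classes.
\end{Proposition}
\begin{proof}
By convexity, the monomials of degree $r\ge m$ on or above $\Gamma$ are the degree $r$ multiples of some $x^{\kappa_r}y^{\lambda_r}$, where $\kappa_r,\lambda_r$ do not increase with $r$. Let $B$ be the smooth variety of triples $(p,l_1,l_2)$ with $p\in l_1\cap l_2$. Omit $l_1$ if $\kappa_m=0$, and omit $l_2$ if $\lambda_m=0$. On the homogeneous parts $f_r$ of $f$ at $p$ impose the conditions
\[
f_r=0\quad(r<m),\qquad\qquad l_1^{\kappa_r}l_2^{\lambda_r}\text{ divides }f_r\quad(r\ge m).
\]
A change of the line at infinity adds to $f_r$ multiples of the lower parts, so these conditions are well defined. They have constant rank, and so define a projective bundle over $B$. By Lemmas \ref{LemDet} and \ref{LemGen} this bundle maps onto $\Sigma$. The map is generically finite, since the retained lines are tangents.

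If both lines are omitted, the bundle is the transversal intersection of the $\binom{m+1}{2}$ hypersurfaces on which the partial derivatives of order $m-1$ of the ternary form $f$ vanish at $p$. Otherwise impose the conditions in order of increasing $r$, raising the power of one line at a time, and read $f_r=0$ as divisibility by an $(r+1)$-st power. We get a chain of vector bundles $V_0\supset V_1\supset\cdots$ on $B$, each of corank one in the preceding. The class of the lifting is $\prod_e\big(F+c_1(V_e/V_{e+1})\big)$.
\end{proof}

When only $l_2$ is retained, this product is $\prod w_{ij}$ over the lattice points below $\Gamma$.

\section{Singular curves of small degree}

\subsection{An arbitrary degree}
\begin{Proposition}\label{PropSmall}
For every $S$ and $d$, the ideal, dimension and degree of $\Sigma$ are computable from the normal form.
\end{Proposition}
\begin{proof}
Put $N=\max(d,\lfloor\rho\rfloor)$. By Lemma \ref{LemDet} and the proof of Lemma \ref{LemParam}, a form $f$ has a point of type $S$ if and only if
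\[
f(p_0+xp_1+yp_2)=j^N\Phi(u,z)
\]
for some basis $p_0,p_1,p_2$ of $\mC^3$ and some exact pair $(u,z)$. Add the condition that $f$ does not have two distinct singular points. Elimination of quantifiers over $\mC$ \cite[Chapter 1]{BPR} presents the set of such $f$ as a finite union of sets $\{G_1=\dots=G_r=0,\ G_0\ne0\}$. The ideal of its closure and the Hilbert polynomial are then found by the standard algorithms for saturation, intersection and radical \cite{GP}.
\end{proof}

\subsection{Kerner's conjecture}
Here we use two known results on reduced plane curves of degree $d$. Let $\tau$ and $\delta$ be the total Tjurina number and the total delta invariant. Milnor's formula gives $\tau\le2\delta$.
\begin{itemize}
\item[\bf(V)] If $\tau<4(d-1)$, then the curves of degree $d$ induce a simultaneous versal deformation of all the singular points. See \cite{dPW}, and \cite[Example 2.3]{Di} for other sources.
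\item[\bf(Z)] An irreducible family of reduced curves whose general member has invariant $\delta$ has codimension $\ge\delta$ in $\mP^D$. The inequality is strict unless the general member is nodal. See \cite{Za}, or \cite[Theorem 1, Proposition 2]{KS}.
\end{itemize}
As Kleiman and Shende \cite{KS} do for nodal curves, we discard a locus of large codimension.

\begin{Theorem}\label{ThmConj}
Let $c$ be the codimension of $S$, as in Theorem \ref{ThmMain}. If $c<2d-1$, then a general linear system of dimension $c$ contains exactly $P_S(d)$ curves of $\Sigma$.
\end{Theorem}
\begin{proof}
Note that $d\ge2$. Let $U\subset\mP^D$ be the open set of reduced curves with $\tau<4(d-1)$. We claim that its complement has codimension $\ge2d-1$. The curves with a double component of degree $b\le d/2$ have codimension $b(4d-5b+3)/2\ge2d-1$. A reduced curve outside $U$ has $\delta\ge2d-2$, and if it is nodal then $\delta=\tau\ge2d-1$. So the claim follows from (Z). Hence $H^{2c}(\mP^D)\to H^{2c}(U)$ is injective, and it suffices to work over $U$.

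Formula (\ref{EqPull}) holds for every $d$, with $a_{ij}=0$ for $i+j>d$. Put $N=\lfloor\rho\rfloor$ and consider the map
\[
\varphi:(p_0,p_1,p_2,f)\mapsto j^Nf(p_0+xp_1+yp_2),
\]
defined on bases of $\mC^3$ and on forms representing points of $U$. It is transversal to the orbits of the group of jets of coordinate changes and multiplications by units. Indeed, the tangent space to an orbit is the image of $(f)+(x,y)(f_x,f_y)$. Moving $p_0$ adds $f_x$ and $f_y$. By (V), moving $f$ covers the quotient by $(f,f_x,f_y)$.

So the map $(g,\xi)\mapsto g\varphi(\xi)$, with $g$ in this group, is smooth. Since $Z_N$ is invariant, $\varphi^{-1}(Z_N)$ is reduced of pure codimension $c+2$, and the points where $f$ has type $S$ at $p_0$ are dense in it. Here we used that an $N$-jet determines the type $S$, by Lemma \ref{LemDet}. In view of Lemma \ref{LemCyl}, the first formula in (\ref{EqMain}) therefore holds over $U$.

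By (V) the other singular points can be smoothed while the one of type $S$ is kept. So on every component of $\tSi$ over $U$ the general curve has one singular point. Step 4 of Section \ref{SecProof} now gives $[\Sigma\cap U]=P_S(d)F^c$.
\end{proof}

\appendix
\section{Appendix}

\subsection{Some calculations}
{\bf The node.} Here $k=1$ and $j^1\Phi=0$. The only set is $A=\{(0,0),(1,0),(0,1)\}$, with $m_A=1$. So
\[
P_{A_1}(d)=e_2(d,d-1,d-2)-e_2(0,1,-1)=3(d-1)^2 .
\]

\noindent{\bf The cusp.} Here $k=2$ and $j^2\Phi=u(0)(y-bx)^2$. The ideal is $(a_{00},a_{10},a_{01},a_{11}^2-4a_{20}a_{02})$. With $a_{11}^2$ as the leading monomial we add $(1,1)$ to the previous set, and $m_A=2$. So
\[
P_{A_2}(d)=2\big(e_2(d,d-1,d-2,d-3)-e_2(0,1,-1,0)\big)=12(d-1)(d-2).
\]

\noindent{\bf The non-linear type $A_4$.} We mark the tangent and give $x,y$ the weights $1,2$. Then $\Phi$ is $u(0)(y-bx^2)^2$ plus terms of higher weight, and a general germ of this shape has type $A_4$. So $Z'_4$ is given by $a_{ij}=0$ for $i+2j<4$, and by $a_{21}^2=4a_{02}a_{40}$. We get $A=\{i+2j<4\}\cup\{(2,1)\}$ and $m_A=2$. By (\ref{EqMarked}),
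\[
P_{A_4}(d)=2(90d^2-420d+450)=60(d-3)(3d-5).
\]
These three answers agree with the tables of \cite{Ker}.

\medskip\noindent{\bf The Newton-degenerate type $(y^2-x^3)^2+x^5y$.} This is no harder. Here $\rho=13/2$. For the weights $2,3$ the lowest part of $\Phi$ is $u(0)(y^2-bx^3)^2$, and a general germ with this lowest part has the given type. The only non-linear equation is $a_{32}^2=4a_{04}a_{60}$. So $A=\{2i+3j<12\}\cup\{(3,2)\}$ and $m_A=2$, and
\[
\deg\Sigma=6(520d^2-4515d+9677)\qquad(d\ge6).
\]

\subsection{The number $\rho$ cannot be rounded down}\label{SecCounter}
Let $S$ have the normal form $G=\prod_{e=0}^2(y^2-x^3-ex^2y)$. Then $\rho=21/2$, so the order of determinacy is 10. We show that for $d=9$ the stratum is non-empty and $P_S(9)$ overcounts it.

Give $x,y$ the weights $2,3$ and put $g=y^2-bx^3$. Let $V_b\subset J_{10}$ consist of the polynomials which have no terms of weight $<18$, and whose parts of weights $18,19,20$ are divisible by $g^3,g^2,g$ respectively. The dimension of $V_b$ does not depend on $b\in\mC$. For $z\in R'_{10}$ the jet $j^{10}\Phi(u,z)$ lies in some $V_b$. Conversely, let $f\in V_b$ with $b\ne0$. The substitution $y=\sqrt b\,x^{3/2}+x^2v$ turns $f$ into $x^{21/2}$ times a cubic in $v$, plus higher terms. For general $f$ this cubic has three distinct roots, and then $f$ has type $S$. Hence $Z'_{10}$ is the closure of $\bigcup V_b$, and $V_0$ is a divisor in it.

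The same substitution shows that the curves $G+ty^9$ have type $S$. The origin is the only base point of this pencil, so $\Sigma\ne\emptyset$ by Bertini's theorem.

All monomials of degree 10 except $x^{10}$ have weight $\ge21$, so their coefficients are free on $Z'_{10}$. The coefficient $a_{10,0}$ vanishes on $V_0$, but not identically on $Z'_{10}$. So $Z'_{10}\cap J_9$ has the expected dimension, and $V_0\cap J_9$ is one of its components. By (\ref{EqPull}) for $Z'_{10}$ and \cite[Proposition 7.1]{Ful}, the number $P_S(9)$ counts the curves coming from all the components, with positive multiplicities.

A general member of $V_0\cap J_9$ is the double line $y^2$ times a reduced septic, which meets $y=0$ only at the origin. Such a curve determines $(p,l)$, so this component contributes a positive number. It contains no curve of type $S$. Thus $P_S(9)$ exceeds the number of curves of $\Sigma$ in a general linear system of dimension $c$.

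\end{document}
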